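\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
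\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\title[Admissible anticyclotomic $p$-adic $L$-functions]{Admissible anticyclotomic $p$-adic $L$-functions for unitary Friedberg--Jacquet periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Graham interpolated unitary Friedberg--Jacquet periods in signature $(1,2n-1)$, for certain ramified anticyclotomic twists, by a locally analytic distribution of unknown growth. We construct a distribution which interpolates these periods on the whole critical region, unramified characters included, and whose growth is bounded by the slope of one Hecke operator at each prime above $p$. It is a bounded measure under the Panchishkin condition, and it is uniquely determined when the slopes are non-critical. The construction applies over any CM field and in every signature $(r,2n-r)$, so it also covers the other regions of twists.
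\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Attached to a newform $f$ and an imaginary quadratic field in which $p$ splits, there is an anticyclotomic $p$-adic $L$-function whose values are toric periods of the Maass--Shimura derivatives of $f$ \cite{BDP,Bra,CH}. It is a bounded measure. This is why these values determine it, and why it can appear in a main conjecture.

Graham \cite{Gra21,Gra24} found an analogue in higher rank. The toric periods become unitary Friedberg--Jacquet periods for $\mathrm{U}(1,n-1)\times\mathrm{U}(0,n)\subset\mathrm{U}(1,2n-1)$, over a totally real field $F^+\neq\Q$, the groups being compact at the other real places. His main result \cite[Theorem A]{Gra24} attaches a locally analytic distribution to an Iwahori eigenvector of small slope, for a totally split prime $p$. The distribution comes with no growth estimate, and its interpolation property does not determine it. That property is also limited to characters ramified at a distinguished prime, and to part of the expected range of infinity-types. In \cite[\S1.1]{Gra24} he predicts temperedness, boundedness under a Panchishkin condition, and a formula for unramified characters, and he asks about the remaining regions of twists.

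In this article we construct a distribution with all of these properties, for each of these regions. Since \cite{Gra24}, the $p$-adic iteration of Maass--Shimura operators has been extended to Shimura varieties of Hodge type \cite{GHH}, and there has been progress relating these periods to $L$-values \cite{LXZ} and to Selmer groups \cite{CZ}. We know of no earlier growth estimate in the setting of \cite{Gra24}.

\subsection{Statement of the main results}

Let $F/F^+$ be a CM field, where $F^+=\Q$ is allowed. Let $p$ be an odd prime unramified in $F$, and fix $\iota_p\colon\CC\cong\overline{\Q}_p$. Let $\Psi$ be a CM type such that the set $S_p$ of primes of $F$ induced by the embeddings $\iota_p\circ\tau$ ($\tau\in\Psi$) is disjoint from its conjugate. We write $\tau|v$ if $\tau$ induces $v$.

Let $n\geq1$, choose integers $0\leq r_v\leq n$ for $v\in S_p$, and put $s_v=n-r_v$. Let $W=W_1\oplus W_2$ be an orthogonal sum of Hermitian spaces of signatures $(r_v,s_v)$ and $(0,n)$ at each $\tau|v$. Consider the $\Q$-groups
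\[
\bG=\mathrm{U}(W)\supset\bH=\mathrm{U}(W_1)\times\mathrm{U}(W_2),\qquad \nu\colon\bH\to\bT=\mathrm{U}(1),\quad\nu(h_1,h_2)=\det h_2/\det h_1 .
\]
We identify $\bG(\Q_p)=\prod_{v\in S_p}\GL_{2n}(F_v)$, with $\bH$ block diagonal. For each $\tau\in\Psi$ let $\lambda=(\lambda_1\geq\dots\geq\lambda_{2n})$ be integers with $\lambda_i=-\lambda_{2n+1-i}$; here and below we often omit the subscripts $\tau$ and $v$. Let $\pi$ be a cuspidal automorphic representation of $\bG(\A)$ such that $\pi_\tau$ is the discrete series whose minimal $\mathrm{U}(r)\times\mathrm{U}(n+s)$-type has highest weight
\begin{equation}\label{Ktype}
(\lambda_{s+1}+r,\dots,\lambda_n+r;\ \lambda_1+r,\dots,\lambda_s+r,\ \lambda_{n+1}-r,\dots,\lambda_{2n}-r).
\end{equation}
For a character $\chi$ of $\bT(\Q)\backslash\bT(\A)$, that is, an anticyclotomic Hecke character $z\mapsto\chi(\bar z/z)$, set
\[
\mathscr{P}_\chi(\phi)=\int_{\bH(\Q)\backslash\bH(\A)}\phi(h)\chi(\nu(h))\,dh,\qquad\phi\in\pi .
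\]

Let $\Gamma=\bT(\Q)\backslash\bT(\A_f)/K^p_{\bT}$, where the tame level is small enough that $\OO_p^\times=\prod_{v\in S_p}\OO_v^\times$ embeds in $\Gamma$. This is an anticyclotomic Galois group; for a larger level subgroup one pushes our distributions forward. Let $\Sigma_\pi$ be the set of \emph{all} characters $\chi$ of tame level $K^p_{\bT}$ with $\chi_\infty=\prod_\tau\tau^{m_\tau}$, where
\[
m^-:=\lambda_{s+1}+r\ \leq\ m\ \leq\ \lambda_s+r\qquad(\lambda_0=+\infty)
\]
at every $\tau$. The $p$-adic avatar $\hat\chi(a)=\chi(a)a_p^m$ is a character of $\Gamma$. If $p$ splits completely, every infinity-type lies in one of these regions for a suitable choice of $\Psi$ and $(r_v)$. The region $\Sigma^{\mathrm{an}}_{\tau_0,+}$ of \cite{Gra24} is the case where one $r_v$ equals $1$ and the others vanish.

Put $u(X)=\smat{1&X\\0&1}$ and $t_i=\diag(p1_i,1_{2n-i})$. We use the following test data.
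\begin{itemize}
\item At infinity we take the explicit non-zero vectors $\phi^{[m]}_\infty$ of Definition \ref{archdef}. They lose no information: every non-zero functional on $\pi_\infty$ with the equivariance of $\mathscr{P}_\chi$ is non-zero on $\phi_\infty^{[m]}$ (Proposition \ref{archtest}).
\item Let $N_v\subset\GL_{2n}$ be the unipotent radical of the upper-triangular parabolic of type $(n+r_v,s_v)$. We take any $\phi_f\in\pi_f$ which, for each $v$, is fixed by $N_v(\OO_v)$ and is an eigenvector with eigenvalue $\alpha_v\neq0$ for
\[
U_v=\sum_{w\in N_v(\OO_v)/t_{n+r}N_v(\OO_v)t_{n+r}^{-1}}w\,t_{n+r}.
\]
There is no other condition on $\pi_p$. Put $\alpha_v^\circ=\alpha_v\prod_{\tau|v}p^{\lambda_1+\dots+\lambda_s}$, and let $\sigma_v\geq0$ satisfy $v_p(\alpha_v^\circ)\leq\sigma_v$.
\end{itemize}
Let $q_v$ be the size of the residue field at $v$, and $\psi$ the additive character of \S\ref{notation}. For $e=(e_v)$ define
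\begin{gather*}
\mathscr{G}(\chi_v,Y)=\int_{\GL_r(\OO_v)}\chi_v(\det D)\psi(-\tr DY)\,dD,\\
\phi_{\chi,e}=\prod_{v\in S_p}\left[\Big(\frac{q_v^{n^2-r^2}}{\alpha_v}\Big)^{e_v}\int_{M_r(F_v)}\mathscr{G}(\chi_v,Y)\,u(\diag(Y,1_s))\,t_{n+r}^{e_v}\,dY\right]\phi_f .
\end{gather*}

Finally, for $a\in\Gamma$, $c\in\Z_{\geq1}^{S_p}$ and $i\in\Z_{\geq0}^{\Psi}$, let $\Phi_{a,c,i}$ be the function supported on $a\prod_v(1+p^{c_v}\OO_v)$ given there by $ax\mapsto\prod_\tau(\tau(x)-1)^{i_\tau}$. A distribution $\mu$ has \emph{order $\sigma$} if there is a constant $C$ such that
\begin{equation}\label{order}
|\mu(\Phi_{a,c,i})|\leq C\prod_v p^{\,c_v(\sigma_v-\sum_{\tau|v}i_\tau)}\qquad\text{for all }a,c,i.
\end{equation}

\begin{theoremx}\label{thmA}
There are CM periods $\Omega_\tau\in\CC_p^\times$, independent of $\pi$, and a distribution $\mathscr{L}_{p,\phi_f}\in\mathscr{D}^{\mathrm{la}}(\Gamma,\CC_p)$ with the following properties.
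\begin{enumerate}
\item For every $\chi\in\Sigma_\pi$, of infinity-type $m$, and all sufficiently large $e$,
\[
\mathscr{L}_{p,\phi_f}(\hat\chi)=\Omega^m\cdot\mathscr{P}_\chi\big(\phi_\infty^{[m]}\otimes\phi_{\chi,e}\big).
\]
\item $\mathscr{L}_{p,\phi_f}$ has order $\sigma$. In particular, if every $\alpha_v^\circ$ is a unit, taking $\sigma=0$ gives a bounded measure.
\item If $\sigma_v<\lambda_{s,\tau}-\lambda_{s+1,\tau}+1$ for all $v$ and all $\tau|v$, then (1) and (2) determine $\mathscr{L}_{p,\phi_f}$ uniquely.
\end{enumerate}
\end{theoremx}

That the $\alpha_v^\circ$ be units is the automorphic form of the condition of Panchishkin \cite{Pan}. In the setting of \cite{Gra24}, the inequality in (3) is one of the $2n-1$ small slope inequalities imposed there at each prime.

The second result expresses the values in terms of the test vectors of \cite{Gra24}. Suppose that $p$ splits completely, that $n\geq2$, and that $\phi_p\in\pi_p$ is an Iwahori-fixed eigenvector of the operators $[\mathrm{Iw}\,t_{i,v}\,\mathrm{Iw}]$, with eigenvalues $\alpha_{i,v}$. If $\chi_v$ has conductor $p^{c_v}$, put $e_v=\max(c_v,1)$ and $t_p^e=\prod_v\prod_{i<2n}t_{i,v}^{e_v}$, and let $\alpha_p^e$ be the corresponding eigenvalue. Let $w_n$ be the antidiagonal permutation matrix, $u_{\mathrm{sph}}=(u(-w_n))_v$, and $\delta_B$ the modulus character of the upper-triangular Borel subgroup. With $\mathscr{G}(\chi_v)=\sum_{a\in(\Z/p^{c_v})^\times}\chi_v(a)\psi(a/p^{c_v})$, set
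\[
\varrho_v=\frac{\alpha_{n,v}}{p^{r(r+1)/2}\chi_v(p)^{r}\,\alpha_{n+r,v}},\qquad
\gamma_v(\chi)=\begin{cases}1&r_v=0,\\ \varrho_v^{c_v}\big(\chi_v(-1)\mathscr{G}(\chi_v)\big)^{r_v}&c_v\geq1,\\ (1-\varrho_v)/(1-p^{-1}\varrho_v^{-1})&c_v=0,\ r_v=1,\ \varrho_v\neq p^{-1}.\end{cases}
\]

\begin{theoremx}\label{thmB}
Let $\phi^p\in\pi_f^p$, and let $\sigma$ be as above for $\alpha_v=\alpha_{n+r_v,v}$. There is a distribution $\mathscr{L}_p$ of order $\sigma$ such that, for every $\chi\in\Sigma_\pi$ for which the $\gamma_v(\chi)$ are defined,
\[
\mathscr{L}_p(\hat\chi)=(\det w_n\cdot\Omega)^m\cdot\frac{\prod_v\chi_v(-1)^n\gamma_v(\chi)}{\alpha_p^e\,\delta_B(t_p^e)}\cdot\mathscr{P}_\chi\big(\phi_\infty^{[m]}\otimes\phi^p\otimes u_{\mathrm{sph}}t_p^e\phi_p\big).
\]
\end{theoremx}

\begin{remark}
For the characters treated in \cite[Theorem A]{Gra24}, the middle factor is the multiplier $\mathscr{E}_p(\pi,\chi)$ found there, because $\alpha_{n+1,v}=\alpha_{n-1,v}$ whenever the period is non-zero (\S\ref{iwahori}). By the uniqueness of the branching vector in \cite[\S2.2]{Gra24}, our $\phi_\infty^{[m]}$ is proportional to the vector $\Delta_\kappa^{[j]}\phi_\infty$ used there. So the two formulae agree up to a non-zero constant depending only on $m$. A growth estimate is sensitive to this constant, which is why $\Omega$ appears and why we take coefficients in $\CC_p$. If $\pi_v$ is unramified and generic and $r_v=1$, the Jacquet--Shalika bound gives $\varrho_v\neq p^{-1}$.
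\end{remark}

\begin{remark}
As in \cite{Gra24}, our results concern periods; we do not prove the conjectural identity relating them to central $L$-values. We do not treat variation in families, nor compare our distribution with Graham's outside his interpolation set. For $r_v\geq2$ and $\chi_v$ unramified, Theorem \ref{thmA} gives the value, but we have not put it in the form of Theorem \ref{thmB}.
\end{remark}

\subsection{Method of proof}

We define the distribution on locally polynomial functions by the formula in Theorem \ref{thmA}(1), and prove the congruences of Amice--V\'elu and Vishik \cite{AV,Vis}. At primes with $r_v=0$ the local computation is the one familiar from Shalika models \cite{AG,DJR}. In general the periods come from a fixed coherent cohomology class of degree $d=\sum_\tau rs$, through correspondences whose level at $p$ is unbounded. Integrality in such situations is usually obtained from higher Hida theory, as in \cite{LPSZ}. We use three observations instead.

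First, the correspondences can be chosen to involve only the elements $u(X)$, and they are then finite over the Shimura variety for $\bH$, even modulo $p$. Denominators can therefore be measured at ordinary points, as in the work of Fakhruddin--Pilloni \cite{FP} on Hecke operators. Second, at an ordinary point some of the $u(X)$ act on Serre--Tate coordinates by roots of unity, as in \cite{Bra,CH,How}. This reduces the problem to a partial Fourier transform of a kernel function on $M_n(\OO_v)$, in a direction which varies with the point. Third, this kernel has an $\SL_n\times\SL_n$-symmetry, so all directions can be handled at once. Its partial Fourier transform has exactly the required denominator, and is supported where the congruences between different weights $m$ hold.

\subsection{Structure of the article}
Section \ref{abstract} contains the local algebra. In \S\ref{coherent} we express the periods through coherent cohomology, and in \S\ref{padic} we prove the integrality criterion. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{auto}. Appendix \ref{app} treats the archimedean test vectors.

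\subsection{Notation and conventions}\label{notation}
\begin{itemize}
\item $|\cdot|$ is the absolute value on $\CC_p$ with $|p|=p^{-1}$, applied to complex numbers through $\iota_p$.
\item $\psi=\psi_0\circ\mathrm{Tr}_{F_v/\Q_p}$, where $\psi_0(p^{-c})=e^{2\pi i/p^c}$. Integrals over sets of matrices use the additive Haar measure for which the integral matrices have volume $1$.
\item Products over primes and embeddings are implicit. Thus $q^{er^2}=\prod_vq_v^{e_vr_v^2}$, $p^{esm}=\prod_v\prod_{\tau|v}p^{e_vs_vm_\tau}$ and $x^m=\prod_\tau\tau(x)^{m_\tau}$.
\item We also write $u(X)=\smat{1&X\\0&1}$ for rectangular $X$. Empty determinants equal $1$.
\end{itemize}

\section{Abstract computations}\label{abstract}

\subsection{Branching laws}

Fix $\tau$. Put $M=\GL_r\times\GL_{n+s}\supset M_H=\GL_r\times\GL_s\times\GL_n$. Let $V_\kappa$ be the representation of $M$ with highest weight
\[
\kappa=(\lambda_{n+1}-n,\dots,\lambda_{n+r}-n;\ \lambda_1+r,\dots,\lambda_n+r,\ \lambda_{n+r+1},\dots,\lambda_{2n}).
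\]
Fix a highest weight vector $\mathsf{v}_0$, and let $V_\kappa^\circ$ be the $\OO_{\CC_p}$-lattice spanned by $M(\OO_{\CC_p})\mathsf{v}_0$.

Let $(g_0,g)\in M$ and $\xi\in M_{n\times r}$. Write $g=\smat{g_1\\g_2}$, where $g_1$ has $s$ rows, and let $[i]$ denote the first $i$ columns of a matrix. Define
\[
\mathsf{a}=\det g_1[s],\qquad \mathsf{d}_i=\det\big(\xi g_0[i],\,g_2[n-i]\big)\quad(0\leq i\leq r),
\]
and let $\mathsf{c}_i$ be the lower left $i\times i$ minor of $g^{-1}\diag(1_s,0_n)g$. Put $l_{-1}=0$, $l_i=\lambda_{n-i}+r$ for $0\leq i<r$, and $l_r=m$.

\begin{lemma}\label{branch}
For $m^-\leq m\leq\lambda_s+r$ there is a non-zero polynomial $\delta_m(\mathsf{v},\xi)$, linear in $\mathsf{v}\in V_\kappa$, such that
\[
\delta_m((g_0,g)\mathsf{v}_0,\xi)=(\det g_0)^{-m-s}\cdot\mathsf{a}^{\lambda_s+r-m}\Big(\frac{\mathsf{d}_0}{\det g}\Big)^{\lambda_s}\cdot\prod_{i=1}^{s-1}\mathsf{c}_i^{\lambda_i-\lambda_{i+1}}\prod_{i=0}^r\mathsf{d}_i^{\,l_i-l_{i-1}},
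\]
where the factors involving $\lambda_s$ are omitted if $s=0$. It is homogeneous of degree $\sum_{i=1}^r(m-\lambda_{s+i}-r)$ in $\xi$. For $k=(k_0,k_1,k_2)\in M_H$,
\[
\delta_m(k\mathsf{v},k_2\xi k_0^{-1})=\nu(k)^m(\det k_0)^{-s}(\det k_1)^r\,\delta_m(\mathsf{v},\xi).
\]
\end{lemma}
\begin{proof}
Each of $\mathsf{a},\mathsf{c}_i,\mathsf{d}_i$ is a non-zero polynomial and has non-negative total exponent. Under right translation by the upper-triangular Borel subgroup their weights are $(0;1^s,0^n)$, $(0;1^i,0,\dots,0,(-1)^i)$ and $(1^i,0^{r-i};1^{n-i},0^{s+i})$. The product therefore has weight $\kappa$, so it is a matrix coefficient of $\mathsf{v}_0$. The other assertions are read off from the formula.
\end{proof}

Let $\partial_m$ be the functional on $V_\kappa$-valued power series in $y\in M_{r\times n}$ given by the constant coefficient operator with symbol $\delta_m$ at $y=0$. Thus $\partial_m(\mathsf{v}\exp(\tr y\xi))=\delta_m(\mathsf{v},\xi)$. The next proof extends the vanishing argument of \cite[\S5.3]{Gra24}.

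\begin{lemma}\label{intrinsic}
For $B\in M_{s\times r}$ one has $\partial_m(u(By)f(y))=\partial_m(f)$.
\end{lemma}
\begin{proof}
Both sides are functionals of $f$ which transform under $\GL_n$ by $\det^m$. They agree when $f$ is homogeneous of degree at least $\deg\delta_m$. It suffices to show that there is no such functional in lower degree. The $\GL_n$-types of homogeneous polynomials in $y$ are partitions $\mu$ of the degree with at most $r$ parts. A non-zero functional forces $(m^s,m-\mu_r,\dots,m-\mu_1)$ to occur in $V_\kappa|_{\GL_n}$ for one such $\mu$. Interlacing gives $m-\mu_{r+1-i}\leq\lambda_{s+i}+r$, whence $\sum\mu_i\geq\deg\delta_m$.
\end{proof}

\begin{lemma}\label{symbol}
Let $1\leq c\leq e$ and $0\leq i\leq\lambda_s-\lambda_{s+1}$. Let $\bar X\in M_{s\times n}(\OO_{\CC_p})$, $\xi\in M_{n\times r}(\OO_{\CC_p})$ and $b\in\OO_{\CC_p}^\times$ satisfy
\begin{equation}\label{cong}
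\det(\xi,R)\equiv b\det(\bar XR)\pmod{p^c}
\end{equation}
as polynomials in $R\in M_{n\times s}$. Then for $\mathsf{v}\in V_\kappa^\circ$,
\[
\Big|\sum_{j=0}^i(-1)^{i-j}\binom ij(bp^{es})^{-m^--j}\,\delta_{m^-+j}\big(u(\bar X/p^e)\mathsf{v},\xi\big)\Big|\leq p^{e(\lambda_1+\dots+\lambda_s+rs)-ci}.
\]
\end{lemma}
\begin{proof}
We may take $\mathsf{v}=(g_0,g)\mathsf{v}_0$ with $(g_0,g)\in M(\OO_{\CC_p})$. Put $R=g_2[s]$. At the point $(g_0,u(\bar X/p^e)g)$, each $\mathsf{d}_l$ and each $p^{el}\mathsf{c}_l$ is integral, and
\[
\mathsf{d}_r=\det g_0\det(\xi,R),\qquad \mathsf{a}^\circ:=p^{es}\mathsf{a}=\det(p^eg_1[s]+\bar XR)\equiv\det(\bar XR)\pmod{p^e}.
\]
By Lemma \ref{branch} and the binomial theorem, the sum is an integral multiple of
\[
p^{-es(\lambda_s+r)}\prod_{l<s}\mathsf{c}_l^{\lambda_l-\lambda_{l+1}}\cdot\big(b^{-1}\det(\xi,R)-\mathsf{a}^\circ\big)^i,
\]
the first factor being $1$ if $s=0$. The last bracket is divisible by $p^c$.
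\end{proof}

\subsection{A kernel function}

Fix $v$ and write $\OO=\OO_v$. Let $\mathcal{Z}$ be the $\OO$-scheme of triples $(E,\xi,\bar X)$, where $E$ is a direct summand of rank $r$ of the standard module of rank $n$, the matrix $\xi\in M_{n\times r}$ has image in $E$, and $\bar X\in M_{s\times n}$ kills $E$. It is a vector bundle over a Grassmannian, has relative dimension $ns+r^2$, and is proper over $M_{n\times r}\times M_{s\times n}$. The group $\GL_n$ acts by $(gE,g\xi,\bar Xg^{-1})$.

The canonical bundle of $\mathcal{Z}$ is $(\det E)^{s-r}\otimes\det(\OO^n/E)^{s-r}$, which is equivariantly trivial up to a power of $\det$. A generator gives a measure on $\mathcal{Z}(F_v)$ which $\GL_n(F_v)$ scales by a positive character. Each residue class modulo $p^e$ in $\mathcal{Z}(\OO)$ has mass $q^{-e(ns+r^2)}$.

Define a rational function $x$ on $\mathcal{Z}$ by the identity
\[
\det(\xi,R)=x\det(\bar XR)\qquad(R\in M_{n\times s}).
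\]
Any point can be moved by $\SL_n(\OO)$ to one with $E=\OO^r\oplus0$, $\xi=\smat{D\\0}$ and $\bar X=(0,A)$, and then $x=\det D/\det A$.

\begin{definition}
Let $\varphi$ be a function on $\OO^\times/(1+p^e\OO)$, extended by zero to $F_v$. For $X=\smat{Z\\\bar X}\in M_n(\OO)$, where $Z$ has $r$ rows, put
\[
K_{\varphi,e}(X)=q^{ens}\int_{\{(E,\xi,\bar X')\in\mathcal{Z}(\OO)\,:\,\bar X'\equiv\bar X\bmod p^e\}}\varphi(x)\,\psi(-\tr Z\xi/p^e).
\]
This depends only on $X$ modulo $p^e$.
\end{definition}

\begin{lemma}\label{kernel}
\begin{enumerate}
\item If $X=\smat{P&B\\C&A}$ with $A\in\GL_s(\OO)$, and $S=P-BA^{-1}C$, then
\[
K_{\varphi,e}(X)=\int_{\GL_r(\OO)}\varphi(\det D/\det A)\,\psi(-\tr DS/p^e)\,dD .
\]
\item For $h=(h_1,h_2)\in\GL_n(\OO)^2$ one has $K_{\varphi,e}(h_1Xh_2^{-1})=K_{\varphi(\nu(h)\cdot),e}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Where $\bar X'=(C,A)$ has $A$ invertible, $\mathcal{Z}$ has coordinates $(C,A,D)$ with $\xi=\smat{D\\-A^{-1}CD}$. Here $x=\det D/\det A$ and $Z\xi=SD$, which gives (1).

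For $h_1\in\GL_r\times\GL_s$, part (2) is a change of variables. It remains to prove invariance under left translation by $\SL_n(\OO)$, for which we use a uniqueness argument in the style of Weil \cite{Wei}. For a Schwartz function $\Phi$ on $M_n(F_v)$ put $\widehat\Phi(\xi,\bar X)=\int\Phi\smat{Z\\\bar X}\psi(-\tr Z\xi/p^e)\,dZ$. For a bounded measurable function $\epsilon$ on $F_v^\times$ put
\[
\mathfrak{K}_\epsilon(\Phi)=\int_{\mathcal{Z}(F_v)}\epsilon(x)\,\widehat\Phi(\xi,\bar X).
\]
The integrand has compact support, and $K_{\varphi,e}(X)=q^{en^2}\mathfrak{K}_\varphi(1_{X+p^eM_n(\OO)})$.

Let $\epsilon$ be a non-trivial unitary character. Under right translation by $g\in\GL_n(F_v)$, the distribution $\mathfrak{K}_\epsilon$ is multiplied by $\epsilon(\det g)$ times a positive character. Its restriction to $\GL_n(F_v)$ is thus a multiple of Haar measure times a character of the determinant, and is left $\SL_n$-invariant. The difference between $\mathfrak{K}_\epsilon$ and a left translate by $\SL_n(F_v)$ is therefore supported on singular matrices, and has the same right equivariance. The determinant maps the right stabiliser of a singular matrix onto $F_v^\times$, and modulus characters are positive. So no singular orbit carries such a distribution, and the difference vanishes by the localisation principle \cite[\S6]{BZ}. Hence $\mathfrak{K}_\epsilon$ is left $\SL_n$-invariant. Fourier inversion on $F_v^\times$, in which the trivial character has measure zero, gives the same for $\mathfrak{K}_\varphi$.
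\end{proof}

\begin{proposition}\label{fourier}
Let $\beta,c\geq1$ and $e=c+\beta$. Let $\varphi$ be the indicator function of $b(1+p^c\OO)$ with $b\in\OO^\times$, and let $\mathcal{X}$ be any coset of $p^\beta M_n(\OO)$ in $M_n(\OO)$. For $\bar X\in M_{s\times n}(\OO)$ and $\xi\in M_{n\times r}(F_v)$ put
\[
J_{\bar X}(\xi)=\int_{M_{r\times n}(\OO)}(1_{\mathcal{X}}K_{\varphi,e})\smat{Z\\\bar X}\,\psi(\tr Z\xi/p^e)\,dZ .
\]
Then $|J_{\bar X}(\xi)|\leq Cq^{er^2}$, where $C$ depends only on $n,q,\beta$. If $J_{\bar X}(\xi)\neq0$, then $\xi$ is integral and \eqref{cong} holds.
\end{proposition}
\begin{proof}
Write $\varphi$ as a sum of indicator functions $\varphi'$ of cosets of $1+p^e\OO$. For $z\in\mathcal{Z}(\OO/p^e)$, let $P(z)$ be the mean of $\varphi'(x)$ over the lifts of $z$. Then
\[
K_{\varphi',e}\smat{Z\\\bar X}=q^{-er^2}\sum_{\xi\bmod p^e}\Big(\sum_{z\mapsto(\xi,\bar X)}P(z)\Big)\psi(-\tr Z\xi/p^e).
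\]
By the definition of $x$, only pairs satisfying \eqref{cong} contribute. As a function of $Z$, $1_{\mathcal{X}}$ is a combination of characters $\psi(\tr Z\xi'/p^e)$ with $\xi'\equiv0\bmod p^c$, whose coefficients have absolute value at most $q^{\beta rn}$. So it suffices to bound the inner sum in terms of $n$ and $q$.

Represent $z$ by $(\OO^r\oplus0,\smat{D\\0},(0,A))$. Let $p^{a_1},\dots,p^{a_s}$ and $p^{a'_1},\dots,p^{a'_r}$ be the elementary divisors of $A$ and $D$, with exponents in $[0,e]$. Put $\gamma=\sum_{i,j}\min(a_i,a'_j)$.

\emph{Step 1: orbits.} Consider the $p$-group of elements of $\SL_n(\OO/p^e)$ which are trivial modulo $p$ and fix $(\xi,\bar X)$. It acts on the fibre above $(\xi,\bar X)$ and preserves $P$. There are $q^\gamma$ matrices $y\in M_{s\times r}(\OO/p^e)$ with $yD=0$ and $Ay=0$, and at least $q^{\gamma-rs}$ of them vanish modulo $p$. The corresponding elements $\smat{1&0\\y&1}$ lie in our group and move $E$ to distinct summands. The size of the orbit of $z$ is a power of $p$, so its absolute value is at most $q^{rs-\gamma}$. It remains to prove that $|P(z)|\leq Cq^\gamma$.

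\emph{Step 2: the value of $P(z)$.} Let $a_{\max}$ be the largest of all the $a_i,a'_j$. Let $k$ and $k'$ be the numbers of $a_i$ and of $a'_j$ equal to $e$. Up to fixed invertible factors, a random lift of $A$ is $\diag(p^{a_i})A_1$, where the $i$-th row of $A_1$ is uniformly distributed subject to being the $i$-th basis vector modulo $p^{e-a_i}$. The same holds for $D$. So the law of $x$ is invariant under $1+p^{e-a_{\max}}\OO$ (read as $\OO^\times$ if $a_{\max}=e$), and its restriction to $\OO^\times$ is supported on a single coset of this group. Hence $P(z)$ is either zero or $\mathrm{Prob}(x\in\OO^\times)$ divided by the index of $1+p^e\OO$ in this group. That index is $q^{a_{\max}}$ or $q^{a_{\max}-1}(q-1)$.

The valuation of $\det A_1$ has the law of the valuation of a uniformly random $k\times k$ determinant. Its generating function is $\prod_{i=1}^k(1-q^{-i})/(1-q^{-i}T)$. For $k\geq1$, partial fractions show that it equals $l\geq0$ with probability $\sum_{i=1}^kC_{k,i}\,q^{-il}$, for rational constants $C_{k,i}$. The roles of $A$ and $D$ are symmetric, so we may assume $\Delta=\sum a'_j-\sum a_i\geq0$. If $k=0$ and $\Delta>0$, then $P(z)=0$. If $k=0=\Delta$, then $\mathrm{Prob}(x\in\OO^\times)$ is a rational number depending only on $k'$ and $q$. If $k\geq1$, summing geometric series gives $\mathrm{Prob}(x\in\OO^\times)=\sum_{i=1}^kC_{k,k',i}\,q^{-i\Delta}$ with rational constants. In every case
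\[
|P(z)|\leq Cq^{a_{\max}+k\Delta}.
\]

\emph{Step 3: comparison.} If $\Delta=0$ and, say, $a_{\max}=a_1$, then $\gamma\geq\min(a_1,\sum a'_j)=a_{\max}$. If $\Delta>0$ and $k\geq1$, then $\gamma\geq k\sum a'_j=k\Delta+k\sum a_i\geq k\Delta+e$. In both cases $\gamma\geq a_{\max}+k\Delta$.
\end{proof}

\subsection{Admissible distributions}

We need a several-variable form of the theorem of \cite{AV,Vis}, and include the short proof.

\begin{lemma}\label{AVV}
Let $k_\tau\in\Z_{\geq0}\cup\{\infty\}$. Let $\mu$ be a functional on the span of the $\Phi_{a,c,i}$ with $i\leq k$, satisfying \eqref{order} for these functions. Then $\mu$ extends to a locally analytic distribution of order $\sigma$. The extension is unique if $\sigma_v<k_\tau+1$ for all $\tau|v$.
\end{lemma}
\begin{proof}
Work on one coset of $\prod_v(1+p\OO_v)$. The construction below is linear, so it can be applied one prime at a time, and we may assume that there is only one prime. Choose a point $a_B$ in each ball $B$. We define $\mu_i(B)=\mu(1_B(x-a_B)^i)$ for $i\not\leq k$ by induction on $|i|=\sum i_\tau$. Suppose that $|\mu_j(B)|\leq C_jp^{c(\sigma-|j|)}$ for $j<i$ and all $B$, where $p^{-c}$ is the radius of $B$. Additivity requires
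\[
\mu_i(B)=\sum_{B'}\mu_i(B')+\epsilon(B),
\]
where $B'$ runs over the maximal proper sub-balls of $B$ and $\epsilon(B)$ is determined by the lower $\mu_j$. The binomial theorem gives $|\epsilon(B)|\leq C_ip^{c(\sigma-|i|)}$ with $C_i=\max_{j<i}C_jp^{\sigma-|j|}$.

If $|i|>\sigma$, then $\mu_i(B)=\sum_{B''\subseteq B}\epsilon(B'')$ converges, and it is the only solution tending to zero with the radius. If $|i|\leq\sigma$, put $\mu_i=0$ on the largest ball, and recursively give the value $\mu_i(B)-\epsilon(B)$ to one $B'$ and zero to the others. In both cases $|\mu_i(B)|\leq C_ip^{c(\sigma-|i|)}$. The $C_i$ are bounded, because $p^{\sigma-|j|}\leq1$ once $|j|\geq\sigma$. Termwise integration of Taylor series now defines the extension. Under the last hypothesis only the first case occurs, which gives uniqueness.
\end{proof}

\section{Coherent cohomology of unitary Shimura varieties}\label{coherent}

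\subsection{PEL data and compactifications}\label{PEL}

Let $K^p$ be a neat principal congruence subgroup for a lattice compatible with $W=W_1\oplus W_2$. We take it small enough to fix $\phi_f$ and to satisfy $\nu(K^p\cap\bH(\A_f^p))\subset K_{\bT}^p$. Let $X_G$ and $X_H$ be the locally symmetric varieties of this tame level and hyperspecial level at $p$. Let $X_{G,\beta}$ and $X_{H,\beta}$ be their covers of principal level $p^\beta$. The dimension of $X_H$ is $d=\sum_\tau rs$.

The varieties $X_G$ and $X_H$ are unions of geometric components of PEL moduli spaces, so they have smooth models $\fX_G$ and $\fX_H$ over $\OO_{\CC_p}$, which descend to a finite extension of $\Z_p$. They carry abelian schemes $A$ and $A_1\times A_2$ with prime-to-$p$ polarisations. The group $A_1[v^\infty]$ has dimension $r[F_v:\Q_p]$, and $A_2[v^\infty]$ is \'etale. A point $y=[z,g]$ of infinite level at $p$ identifies the Tate module of $A[v^\infty]$ with $T=\OO_v^{2n}=T_1\oplus T_2$. Its translate by $g'\in\bG(\Q_p)$ is the isogenous point with lattice $g'T$.

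The $\tau$-part of the de Rham homology sits in a sequence $0\to\omega_\tau\to\mathcal{H}_\tau\to\Lie_\tau\to0$, where $\Lie_\tau$ has rank $r$. Let $\mathcal{V}$ be the bundle obtained by applying $\bigotimes_\tau V_\kappa$ to the pairs $(\Lie_\tau,\omega_\tau)$, with the integral structure given by $V_\kappa^\circ$. On $X_H$ we have $\omega_\tau=\omega_{1,\tau}\oplus\mathcal{H}_\tau(A_2)$, and we put
\[
\mathcal{L}_\tau=\det\mathcal{H}_\tau(A_2)\otimes\det\mathcal{H}_\tau(A_1)^{-1}.
\]
The Kodaira--Spencer map identifies the canonical bundle $\mathcal{K}$ of $\fX_H$ with $\bigotimes_\tau(\det\Lie_\tau)^{-s}(\det\omega_{1,\tau})^r$.

We use the following standard facts. When $\bG$ is anisotropic, as in \cite{Gra24}, there is no boundary and they reduce to projectivity and the Dolbeault theorem.
\begin{itemize}
\item[(C1)] There are projective minimal compactifications $\fX^*$, and smooth proper toroidal compactifications $\fX^{\mathrm{tor}}\to\fX^*$ in which $\fX$ is fibrewise dense. The specialisation in $\fX^*$ of a $\overline{\Q}_p$-point of $X$ is determined, up to finitely many possibilities, by the polarised abelian part of its semistable reduction \cite[Theorems 6.4.1.1, 7.2.4.1]{Lan}.
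\item[(C2)] In characteristic zero, the subcanonical extension $\mathcal{V}^{\mathrm{sub}}$ has no higher direct images on the minimal compactification \cite[Theorem 1.1]{LS}.
\item[(C3)] The $(0,\bullet)$-forms which decrease rapidly together with all their logarithmic derivatives form a fine resolution of the subcanonical extension, and cusp forms give such forms. The subcanonical extension of $\mathcal{K}$ is the canonical bundle of $X_H^{\mathrm{tor}}$, and on this resolution its Serre trace is $\pm(2\pi i)^{-d}\int$. See \cite[\S\S2--3]{Har} and \cite[\S2]{HZ}.
\end{itemize}
Since $r$ depends only on $v$, the ordinary locus is dense in the special fibre of $\fX_H$ \cite{Wed}.

\subsection{Differential operators}\label{diffops}

Let $y$ be a point of $X_G$, and choose complements $\mathcal{C}_\tau\cong\Lie_\tau$ to $\omega_\tau$ in the fibre of $\mathcal{H}_\tau$ at $y$. The Gauss--Manin connection trivialises $\mathcal{H}_\tau$ on the formal neighbourhood of $y$. There the Hodge filtration is the graph of a map $w_\tau\in\Hom(\omega_\tau,\mathcal{C}_\tau)$, and $w=(w_\tau)$ is a system of coordinates. The decomposition $\mathcal{C}_\tau\oplus\omega_\tau$ also trivialises $\Lie_\tau$ and $\omega_\tau$. A section $f$ of $\mathcal{V}$ thus becomes a power series $f(w)$, which we call its \emph{expansion} at $y$.

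Suppose that $y\in X_H$ and $\mathcal{C}_\tau\subset\mathcal{H}_\tau(A_1)$. Restrict the expansion to those $w$ which vanish on every $\omega_{1,\tau}$, and apply $\bigotimes_\tau\partial_{m_\tau}$. By Lemma \ref{branch} the result is an element $(\vartheta_mf)(y)$ of the fibre of $\mathcal{K}\otimes\mathcal{L}^m$. A different complement leaves the coordinate on this slice and the trivialisation of $\Lie_\tau$ unchanged. It changes the trivialisation of $\omega_\tau$ by an element $u(Bw)$. So $(\vartheta_mf)(y)$ is independent of the complement, by Lemma \ref{intrinsic}.

We obtain an algebraic differential operator $\vartheta_m$ from $\mathcal{V}$ to $\mathcal{K}\otimes\mathcal{L}^m$ along $X_H\to X_G$, at every level and equivariant for $\bH(\A_f)$. The connection and the Kodaira--Spencer isomorphism extend logarithmically to the boundary. For compatible cone decompositions, $\vartheta_m$ therefore extends to a logarithmic differential operator. In particular it acts on the subcanonical extensions and on their resolutions in (C3).

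\subsection{Relation with unitary Friedberg--Jacquet periods}

At the place $\tau$, let $\fp^+=M_{r\times(n+s)}$ and $\fp^-=M_{(n+s)\times r}$ be the holomorphic and antiholomorphic tangent spaces in $\mathfrak{gl}_{2n}$. Let $\fn^+=M_{r\times n}\subset\fp^+$ and $\fp_H^-=M_{s\times r}\subset\fp^-$. A generator $\mathbf{x}$ of $\bigwedge^{rs}\fp_H^-$ is a highest weight vector in $\bigwedge^{rs}\fp^-$, of weight $((-s)^r;r^s,0^n)$. Adding the highest weight of $V_\kappa^\vee$ gives \eqref{Ktype}. The Cartan product thus defines a map
\[
\jmath\colon\textstyle\bigwedge^{rs}\fp^-\otimes V_\kappa^\vee\longrightarrow\pi_\tau
\]
onto the minimal $K$-type. It is the cocycle generating the $\bar\partial$-cohomology of $\pi_\tau$ \cite[Theorem 3.2.1]{BHR}. Taking the product over $\tau$, each $\phi\in\pi_f$ gives a $\bar\partial$-closed $\mathcal{V}$-valued $(0,d)$-form $\eta_\phi$.

\begin{definition}\label{archdef}
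Using the trace pairing, write $\delta_m=\sum_lD_l\otimes\mathsf{v}_l^\vee\in\Sym(\fn^+)\otimes V_\kappa^\vee$. We put $\phi_\tau^{[m]}=\sum_lD_l\cdot\jmath(\mathbf{x}\otimes\mathsf{v}_l^\vee)$ and $\phi_\infty^{[m]}=\bigotimes_\tau\phi_\tau^{[m_\tau]}$.
\end{definition}

Let $\mathbf{b}_\tau$ be the standard basis of $\det W_{2,\tau}\otimes\det W_{1,\tau}^{-1}$, a horizontal trivialisation of $\mathcal{L}_\tau$ on the symmetric domain. For $\chi\in\Sigma_\pi$, the rule $[z,h]\mapsto\chi(\nu(h))\mathbf{b}^{-m}$ defines a section $[\chi]$ of $\mathcal{L}^{-m}$. It is horizontal, hence algebraic, and it extends to the canonical extension.

\begin{lemma}\label{period}
There is a constant $C_0\neq0$, independent of $m,\chi,\phi$, such that at every sufficiently small level $K'\subset\bH(\A_f)$,
\[
\mathscr{P}_\chi(\phi_\infty^{[m]}\otimes\phi)=C_0\vol(K')\int_{X_H(K')}[\chi]\cdot\vartheta_m\eta_\phi .
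\]
\end{lemma}
\begin{proof}
Compute $\vartheta_m$ using orthogonal complements, so that $w$ is the Harish-Chandra coordinate. In the complexified coordinates $(w,\bar w)$, an element of $\fp^+$ acts as a constant vector field in $w$, plus a vector field vanishing to second order along $\bar w=0$. It preserves the trivialisation of $\mathcal{V}$. So right differentiation by $\Sym(\fp^+)$ is differentiation in $w$, at the origin, of the coefficients of a $(0,d)$-form. Pulling back the form to $X_H$ is evaluation on $\mathbf{x}$. Hence $[\chi]\vartheta_m\eta_\phi$ is $\chi(\nu(h))(\phi_\infty^{[m]}\otimes\phi)(h)$ times a fixed invariant volume form.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic theory}\label{padic}

\subsection{Serre--Tate expansions}

By an \emph{ordinary point} we mean a $\overline{\Q}_p$-point of infinite level at $p$ with good ordinary reduction. At such a point let $\ell\subset T$ be the Tate module of the connected part of $A[v^\infty]$. It is a summand of rank $r$, and on $X_H$ it lies in $T_1$. A generator of $\Z_p(1)$ gives isomorphisms
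\[
\Lie_\tau=\ell\otimes_{\OO_v,\tau}\OO_{\CC_p},\qquad\omega_\tau=(T/\ell)\otimes_{\OO_v,\tau}\OO_{\CC_p}.
\]
We form expansions using these, taking for $\mathcal{C}_\tau$ the de Rham homology of the connected part. All these identifications are compatible with quasi-isogenies.

\begin{lemma}\label{ST}
For a suitable generator of $\Z_p(1)$ the following holds. Let $y$ be an ordinary point, and let $f$ be a section of $\mathcal{V}$ of norm at most $1$ on the preimage in $X_{G,\beta}$ of the residue disc of $y$. There is a $\bigotimes_\tau V_\kappa^\circ$-valued measure $\mu_f$ on $\prod_vp^{-\beta}\Hom(\ell,T/\ell)$ such that, for every $Z\in\prod_v\Hom(T/\ell,\ell)[1/p]$, the expansion at $y$ of the translate $(1+Z)f$ is
\[
\int\psi(\tr Z\xi)\exp\Big(\sum_\tau\tr w_\tau\tau(\xi)\Big)\,d\mu_f(\xi).
\]
\end{lemma}
\begin{proof}
The residue disc is the generic fibre of $\prod_v\Hom_{\OO_v}(T/\ell,\ell)\otimes_{\Z_p}\widehat{\mathbb{G}}_m$, with Serre--Tate coordinate $\mathbf{q}$. Katz's computation of the connection \cite[\S4]{Kat} says, after fixing the sign of $\mathbf{q}$, that $w=\log(\mathbf{q}/\mathbf{q}(y))$, and that the trivialisations of \S\ref{diffops} agree with those above.

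Split $T\to T/\ell$. A compatible system of $p$-power roots of $\mathbf{q}$ then defines a level structure. In particular, the open polydisc with coordinate $\mathbf{q}^{1/p^\beta}$ maps to $X_{G,\beta}$, and its image contains $y$. On this polydisc $f$ is an integral power series, hence the Amice transform $\int(\mathbf{q}/\mathbf{q}(y))^\xi\,d\mu_f(\xi)$ of a measure.

The quasi-isogeny attached to $1+Z$ is the identity on the connected and \'etale parts. So it preserves the reduction and the trivialisations. It changes the splitting by $Z$, and therefore multiplies $\mathbf{q}^\xi$ by the root of unity attached to $\pm\mathrm{Tr}_{F_v/\Q_p}\tr Z\xi\in\Q_p/\Z_p$, for a universal sign (compare \cite{How}). We choose the generator of $\Z_p(1)$ so that this root of unity is $\psi(\tr Z\xi)$.
\end{proof}

\subsection{CM periods}

At an ordinary point $y$ of $X_H$, the standard bases of $T_1$ and $T_2$ give a basis $\mathbf{e}_\tau(y)$ of $\mathcal{L}_\tau$.

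\begin{lemma}\label{CM}
There is $\Omega_\tau\in\CC_p^\times$ such that $\tau(\nu(h_v))\,\mathbf{b}_\tau=\Omega_\tau\,\mathbf{e}_\tau(y)$ for every ordinary point $y=[z,h]$ of $X_H$.
\end{lemma}
\begin{proof}
The ratio of the two bases is invariant under $\bH(\Q)$ on the left and under $\bH(\Z_p)\bH(\A_f^p)$ on the right. By weak approximation we may assume $h=1$, so that $y$ lies on one fixed connected component. By (C1) and Zariski's connectedness theorem, the special fibre of this component is irreducible. Its formal ordinary locus $\mathfrak{Y}$ is thus smooth and connected, and has connected generic fibre.

The determinants of the \'etale parts and of the cocharacter groups of the connected parts give a rank one \'etale $\OO_v$-local system on $\mathfrak{Y}$, whose associated line bundle with connection is $\mathcal{L}_\tau$. On the generic fibre this local system is $\det T_2\otimes\det T_1^{-1}$. That is trivial, because $\nu$ is trivial on the neat arithmetic group defining the component. Since $\mathfrak{Y}$ is smooth, a section of a finite \'etale cover over its generic fibre extends to $\mathfrak{Y}$. Hence $\mathbf{e}_\tau$ is a horizontal section on all of $\mathfrak{Y}$. So $\mathbf{b}_\tau/\mathbf{e}_\tau$ has zero differential on a smooth connected rigid space, and is constant.
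\end{proof}

Evaluating at a CM point shows that $\Omega_\tau$ is a ratio of a $p$-adic and a complex CM period.

\subsection{Cohomology and correspondences}

For $e=(e_v)$, let $\mathfrak{C}_e\subset\fX_H^*\times\fX_G^*$ be the Zariski closure of the set of pairs $(y,\,y\,u(X/p^e))$. Here $y$ runs over the points of $X_H$ of infinite level at $p$, and $X$ over $M_n(\OO_p)=\prod_vM_n(\OO_v)$.

\begin{lemma}\label{finite}
The projection $\mathrm{pr}_1\colon\mathfrak{C}_e\to\fX_H^*$ is finite.
\end{lemma}
\begin{proof}
We may work over a finite extension of $\Z_p$. Both schemes are proper, so it suffices to prove that the fibres over $\overline{\mathbb{F}}_p$-points are finite. Every $\overline{\mathbb{F}}_p$-point of $\mathfrak{C}_e$ is the specialisation of one of the above pairs over $\overline{\Q}_p$. Let $B$ and $B'$ be the abelian parts of the two semistable reductions. They are related by a $p$-power quasi-isogeny respecting the polarisations, whose denominator, and that of its inverse, is bounded in terms of $e$.

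The variety $A_2$ has good reduction and $A_2[v^\infty]$ is \'etale. So the $v$-adic Tate modules of the toric part and of the connected part of the Raynaud extension lie in $T_1$. Since $u(X/p^e)T\cap T_1[1/p]=T_1$, the quasi-isogeny is an isomorphism on both of these parts, by Tate's full faithfulness theorem. Hence it is an isomorphism on the connected parts of $B[v^\infty]$ and $B'[v^\infty]$. Given $B$, the group $B'[v^\infty]$ is thus determined by one of finitely many lattices in the rational Tate module of the \'etale part. The $\bar v$-part is determined by duality. So there are finitely many $B'$, and (C1) concludes the proof.
\end{proof}

\begin{proposition}\label{criterion}
Let $\eta\in H^d(X_{G,\beta}^{\mathrm{tor}},\mathcal{V}^{\mathrm{sub}})$. There is a constant $C(\eta)$ with the following property. Let $e$ be arbitrary, and let $\Theta$ be a $\CC_p$-linear combination of operators
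\[
f\longmapsto\mathbf{s}\cdot\vartheta_m(u(X/p^e)f),\qquad X\in M_n(\OO_p),
\]
where $\mathbf{s}$ is a horizontal section of $\mathcal{L}^{-m}$ at some level. Suppose that $\Theta$ takes sections of level $p^\beta$ to sections of level $p^\beta$. Suppose also that $|(\Theta f)(y)|\leq B$ whenever $y$ is ordinary and $f$ has norm at most $1$ above the residue discs of all the points $y\,u(X/p^e)$. Then
\[
\Big|\int_{X_{H,\beta}}\Theta\eta\Big|\leq C(\eta)\,B .
\]
\end{proposition}
\begin{proof}
Push $\mathcal{V}^{\mathrm{sub}}$ forward from $X_{G,\beta}^{\mathrm{tor}}$ to $\fX_G^*$. Let $\mathcal{F}$ be the subsheaf of sections which extend to the normalisation of $\fX_G$ in $X_{G,\beta}$. It is quasi-coherent, and $\mathcal{F}[1/p]$ is the whole pushforward. By (C2), after multiplying $\eta$ by a fixed power of $p$, we may assume that it comes from $H^d(\fX_G^*,\mathcal{F})$.

By Lemma \ref{finite} and projectivity, each fibre of $\mathrm{pr}_1$ maps into an affine open subset of $\fX_G^*$. As $\mathrm{pr}_1$ is closed, there are a finite open cover $(V_l)$ of $\fX_H^*$ and affine opens $U_l\subset\fX_G^*$ with $\mathrm{pr}_1^{-1}V_l\subset\mathrm{pr}_2^{-1}U_l$. The restriction of $\eta$ to $\bigcup U_l$ is represented by a \v{C}ech cocycle $(f_I)$ with $f_I\in\mathcal{F}(U_I)$. Note that the cover depends on $e$, but the cocycle is integral for every $e$.

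The operator $\Theta$ acts on the resolutions in (C3) and commutes with $\bar\partial$. It therefore gives a map of \v{C}ech--Dolbeault complexes. Consequently the trace of $\Theta\eta$ down to $X_H^{\mathrm{tor}}$ is represented by the traces of the sections $\Theta f_I$. These are sections of the canonical bundle on the generic fibre of the preimage of $V_I$ in $\fX_H^{\mathrm{tor}}$, and they have norm at most $B$ at all ordinary points specialising into $V_I$. Since $\fX_H^{\mathrm{tor}}$ is smooth and the ordinary locus is dense in its special fibre, they have norm at most $B$ everywhere. The Serre trace of the smooth proper scheme $\fX_H^{\mathrm{tor}}$ is integral, and the result follows from (C3).
\end{proof}

\section{Automorphic representations}\label{auto}

\subsection{Test data}

Fix $v$ and put $t=t_{n+r}$. Let $\chi$ be a character of $F_v^\times$ trivial on $1+p^c\OO$, with $c\geq1$. Let $\fZ$ be a functional on a smooth representation of $\GL_{2n}(F_v)$ with $\fZ(h\phi)=\chi(\nu(h))^{-1}\fZ(\phi)$ for $h\in\GL_n(F_v)^2$. Put
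\[
\Lambda_e(\phi)=\int_{M_r(F_v)}\mathscr{G}(\chi,Y)\,\fZ\big(u(\diag(Y,1_s))t^e\phi\big)\,dY,\qquad\mathcal{X}=\diag(0_r,1_s)+p^\beta M_n(\OO).
\]

\begin{lemma}\label{local}
Suppose that $\phi$ has principal level $p^\beta$ with $\beta\geq1$, and that $e\geq c+\beta$. Then:
\begin{enumerate}
\item $\Lambda_e(\phi)=q^{er^2+\beta(n^2-r^2)}\chi(p)^{es}\int_{\mathcal{X}}K_{\chi,e}(X)\,\fZ(u(X/p^e)\phi)\,dX$;
\item $\Lambda_e(w\phi)=\Lambda_e(\phi)$ for $w\in N_v(\OO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the notation of Lemma \ref{kernel}(1), every $X\in\mathcal{X}$ factors as
\[
X=\smat{1&B\\0&A}\diag(S,1)\smat{1&0\\A^{-1}C&1},
\]
and the outer factors are congruent to $1$ modulo $p^\beta$. Hence
\[
\fZ(u(X/p^e)\phi)=\chi(\det A)\,\fZ(u(\diag(S,1)/p^e)\phi),\qquad K_{\chi,e}(X)=\chi(\det A)^{-1}\mathscr{G}(\chi,S/p^e).
\]
The function $\mathscr{G}(\chi,S/p^e)$ is supported on $p^{e-c}M_r(\OO)\subset p^\beta M_r(\OO)$. Part (1) follows on putting $S=p^eY$, since $u(\diag(Y,1))t^e=t^eu(\diag(p^eY,1)/p^e)$ and $\nu(t)=p^{-s}$.

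For (2), write $w=h\,u(X')$ with $X'\in M_n(\OO)$, $h=(1,h_2)$ and $h_2=\smat{1_r&*\\0&1_s}$. Then $u(X/p^e)w=h\,u((Xh_2+p^eX')/p^e)$. The map $X\mapsto Xh_2+p^eX'$ preserves $\mathcal{X}$, and it preserves $K_{\chi,e}$ by Lemma \ref{kernel}(2). Now apply (1) to $w\phi$, which also has level $p^\beta$.
\end{proof}

From now on fix $\beta$ such that $\phi_f$ and all the vectors $t_{n+r,v}\phi_f$ have principal level $p^\beta$. Part (2) gives $\alpha_v\Lambda_e(\phi_f)=\Lambda_e(U_v\phi_f)=q^{n^2-r^2}\Lambda_{e+1}(\phi_f)$. Applying this at each prime, we see that
\[
\mu(\hat\chi):=\Omega^m\,\mathscr{P}_\chi(\phi_\infty^{[m]}\otimes\phi_{\chi,e})
\]
is independent of $e\geq c+\beta$.

\subsection{Variation in the anticyclotomic direction}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\chi_0\in\Sigma_\pi$ with $\hat\chi_0(x)=x^{m^-}$ on $\OO_p^\times$. The $\hat\chi$ with $\chi\in\Sigma_\pi$ form a basis of the span of the functions $\hat\chi_0\Phi_{a,c,i}$ with $i_\tau\leq k_\tau:=\lambda_s-\lambda_{s+1}$. Extend $\mu$ linearly to this span. Multiplication by $\hat\chi_0^{\pm1}$ preserves distributions of order $\sigma$, because $x^{\pm m^-}$ is an integral power series in the $\tau(x)-1$. By Lemma \ref{AVV}, all three assertions follow once we prove that $\mu(\hat\chi_0\Phi_{a,c,i})$ satisfies the bound \eqref{order} for $i\leq k$.

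\emph{Step 1: a cohomological formula.} Fix $c$ and put $e=c+\beta$. Let $\Phi$ be a linear combination of characters $\hat\chi$ with $\chi$ trivial on $\prod_v(1+p^{c_v}\OO_v)$. Write $\Phi(a)=\sum_m\Phi_m(a)a_p^m$, with $\Phi_m$ locally constant on $\bT(\A_f)$. For $y=[z,h]$ define
\[
(\Theta_\Phi f)(y)=\sum_m\Omega^mp^{-esm}\,\mathbf{b}^{-m}\int_{\mathcal{X}}K_{\Phi_m(\nu(h)\cdot),e}(X)\;\vartheta_m(u(X/p^e)f)(y)\,dX .
\]
Here $\Phi_m(\nu(h)\cdot)$ is restricted to $\OO_p^\times$, and $K$ is the tensor product of the kernels at the primes $v$. The integral is a finite sum. By Lemma \ref{kernel}(2), $\Theta_\Phi$ preserves level $p^\beta$. Let $\eta=\eta_{\phi_f}$, and let $a_e\in\Gamma$ be the class of $(p^{e_vs_v})_v\in\bT(\Q_p)$. Lemmas \ref{local}(1) and \ref{period} give
\begin{equation}\label{cohformula}
\mu\big(\Phi(a_e^{-1}\cdot)\big)=C_1\,(q^{n^2}/\alpha)^e\int_{X_{H,\beta}}\Theta_\Phi\eta
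\end{equation}
when $\Phi=\hat\chi$, with $C_1$ independent of $c$ and $\chi$. By linearity this holds for all $\Phi$.

Now take $\Phi=\hat\chi_0(a)^{-1}\hat\chi_0\Phi_{a,c,i}$. Translation by $a_e$ permutes these functions as $a$ varies, so it suffices to bound the right-hand side of \eqref{cohformula}.

\emph{Step 2: the value at an ordinary point.} Let $y=[z,h]$ and $f$ be as in Proposition \ref{criterion}. Translating $y$, $f$ and $\mathcal{X}$ by an element of $\prod_v\SL_n(\OO_v)\times1$, we may assume that $\ell$ is spanned by the first $r$ basis vectors of $T_1$. By Lemma \ref{kernel}(2) this does not change the kernel, and $\mathcal{X}$ remains a coset of $p^\beta M_n(\OO_p)$.

We have $(\Theta_\Phi f)(y)=0$ unless $a=\nu(h)b$ in $\Gamma$ for some $b\in\OO_p^\times$. In that case, for $x\in\OO_p^\times$ and $m=m^-+j$,
\[
\Phi_m(\nu(h)x)\,\nu(h_p)^m=(-1)^{i-j}\binom ij\,b^{-m}\,1_{b(1+p^c\OO_p)}(x).
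\]
Moreover $\Omega^m\mathbf{b}^{-m}\mathbf{e}(y)^m=\nu(h_p)^m$, by Lemma \ref{CM}.

Write $X=\smat{Z\\\bar X}$, and let $\bar X$ run over representatives modulo $p^{e+\beta}$. Apply Lemma \ref{ST} at the point $y\,u(\smat{0\\\bar X}/p^e)$, which has the same $\ell$, and call the resulting measure $\mu_{\bar X}$. The quasi-isogeny from this point to $y$ is the identity on $\ell$ and acts as $u(\bar X/p^e)$ on $(T/\ell)[1/p]$. In particular it does not change the component $\xi_2\in M_{n\times r}$ of $\xi$ along $T_2$. Therefore, in the basis given by $\mathbf{e}(y)^m$ and an integral generator of $\mathcal{K}$,
\[
\vartheta_m(u(X/p^e)f)(y)=\int\psi(\tr Z\xi_2/p^e)\;\delta_m\big(u(\bar X/p^e)\,d\mu_{\bar X}(\xi),\,\xi_2\big).
\]
Integrating first over $Z$, we obtain
\[
(\Theta_\Phi f)(y)=q^{-(e+\beta)ns}\sum_{\bar X}\int J_{\bar X}(\xi_2)\sum_{j\leq i}(-1)^{i-j}\binom ij(bp^{es})^{-m^--j}\,\delta_{m^-+j}\big(u(\bar X/p^e)\,d\mu_{\bar X}(\xi),\,\xi_2\big).
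\]

\emph{Step 3: the estimate.} By Proposition \ref{fourier}, $|J_{\bar X}|\leq Cq^{er^2}$, and the hypothesis of Lemma \ref{symbol} holds at every $\tau$ on the support of $J_{\bar X}$. Since $ns+r^2+rs=n^2$, we find
\[
|(\Theta_\Phi f)(y)|\leq C'\,q^{en^2}\,p^{e(\lambda_1+\dots+\lambda_s)-ci},
\]
with $C'$ independent of $a,c,i,y,f$. Proposition \ref{criterion} and \eqref{cohformula} now give
\[
\big|\mu(\Phi(a_e^{-1}\cdot))\big|\leq C''\,|\alpha^\circ|^{-e}\,p^{-ci}.
\]
As $e=c+\beta$ and $|\alpha_v^\circ|^{-1}\leq p^{\sigma_v}$, this is \eqref{order}.
\end{proof}

\subsection{Iwahori eigenvectors}\label{iwahori}

\begin{proof}[Proof of Theorem \ref{thmB}]
The computation is local, so fix $v$ and let $\fZ$ be as above. Let $p^c$ now be the exact conductor of $\chi$, with $c\geq0$. For $t=\prod_{i<2n}t_i^{e_i}$ put $\omega(t)=\delta_B(t)\prod_i\alpha_i^{e_i}$. If all $e_i\geq0$, the average of $t\phi_p$ over the integral upper unipotent matrices is $\omega(t)\phi_p$. For $Y\in M_r(\Q_p)$ put
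\[
x_Y=-w_n\diag(Y,1_s),\qquad Z(Y,t)=\omega(t)^{-1}\fZ(u(x_Y)t\phi_p).
\]
We use repeatedly the following fact: if $e_i\geq1$ for all $i\neq n$, then $t\phi_p$ is fixed by all pairs $(h_1,h_2)$ of lower triangular matrices in $\GL_n(\Z_p)$.

\emph{Step 1: the open orbit.} We claim that $Z:=Z(1,t)$ is independent of $t$, provided all $e_i\geq1$ and $e_n\geq c$. Indeed, $\omega(t_i)\fZ(u(x_1)t\phi_p)$ is an average of terms $\fZ(h\,u(X)tt_i\phi_p)$, where $h$ is unipotent and block diagonal, $X\equiv x_1\bmod p$, and $\det X\equiv\det x_1\bmod p^{e_n}$. Write $X=h_1x_1h_2^{-1}$ with $h_1,h_2\in\GL_n(\Z_p)$ lower triangular. Then $\nu(h_1,h_2)\equiv1\bmod p^{e_n}$, so every term equals $\fZ(u(x_1)tt_i\phi_p)$. This proves the claim. The element $t_{n+1}t_{n-1}^{-1}$ commutes with $u(x_1)$ and is killed by $\nu$, so $Z\neq0$ forces $\alpha_{n+1}=\alpha_{n-1}$.

Let $\mathcal{D}$ be the upper-triangular Iwahori subgroup of $\GL_r(\Z_p)$. Write $Y\in\mathcal{D}$ as an upper times a lower triangular matrix. For $t$ as above, this gives the first of the following identities. The second holds for all $Y$ and $t$, by conjugating with $t_nt_{n+r}^{-1}$.
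\begin{equation}\label{Zrel}
Z(Y,t)=\chi(\det Y)Z\quad(Y\in\mathcal{D}),\qquad Z(p^{-1}Y,t)=p^{-r(r-1)/2}\varrho\,Z(Y,tt_nt_{n+r}^{-1}).
\end{equation}

\emph{Step 2: the choice of $\phi_f$.} Put $\varsigma=\diag(-w_n,1_n)$, $t'=\prod_{i\neq n,\,i<2n}t_i$ and $\mathscr{G}_{\mathcal{D}}(\chi,Y)=\int_{\mathcal{D}}\chi(\det D)\psi(-\tr DY)\,dD$. Set
\[
\phi'=\omega(t')^{-1}\int\mathscr{G}_{\mathcal{D}}(1,Y)\,u(\diag(Y,0))\,\varsigma^{-1}t'\phi_p\,dY .
\]
This is a combination of translates of $\phi_p$ by the Levi subgroup of type $(n+r,s)$. Its image in the Jacquet module for $N_v$ is therefore an eigenvector of $t_{n+r}$, with eigenvalue $\omega(t_{n+r})=\alpha_{n+r}/p^{n^2-r^2}$. For large $j$, the average $\phi''$ of $\omega(t_{n+r})^{-j}t_{n+r}^j\phi'$ over $N_v(\Z_p)$ thus satisfies $U_v\phi''=\alpha_{n+r}\phi''$. It does not depend on $\chi$. By Lemma \ref{local}(2), for large $e$,
\[
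\omega(t_{n+r})^{-e}\Lambda_e(\phi'')=\chi(\det(-w_n))\cdot I,\qquad I=\int\mathscr{G}_{\mathcal{D}}(\chi,Y)\,Z(Y,t)\,dY,\quad t=t't_{n+r}^{e+j}.
\]
We show that $I=\vol(\mathcal{D})\gamma_v(\chi)Z$. For $r=0$ this is Step 1, so assume $r\geq1$.

\emph{Step 3: ramified characters.} Let $c\geq1$, and let $\mathfrak{A}$ be the order with unit group $\mathcal{D}$. The function $1_{\mathcal{D}}\cdot\chi\circ\det$ is invariant under translation by $p^{c-1}$ times the radical of $\mathfrak{A}$. So $\mathscr{G}_{\mathcal{D}}(\chi,\cdot)$ is supported on $p^{-c}\mathfrak{A}$. If the $i$-th diagonal entry of $p^cY$ is not a unit, then scaling the $i$-th row of $D$ by units congruent to $1$ modulo $p^{c-1}$ shows that $\mathscr{G}_{\mathcal{D}}(\chi,Y)=0$. For $Y_0\in\mathcal{D}$, the Iwahori factorisation of $D$ gives
\[
\mathscr{G}_{\mathcal{D}}(\chi,p^{-c}Y_0)=\chi(\det Y_0)^{-1}\mathscr{G}_{\mathcal{D}}(\chi,p^{-c}1_r)=\chi(\det Y_0)^{-1}\,p^{-cr(r+1)/2}\big(\chi(-1)\mathscr{G}(\chi)\big)^r .
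\]
Since $p^{-c}\mathcal{D}$ has volume $p^{cr^2}\vol(\mathcal{D})$, the formula for $I$ follows from \eqref{Zrel}.

\emph{Step 4: unramified characters.} Let $c=0$ and $r=1$. Then $\mathscr{G}_{\mathcal{D}}(\chi,\cdot)=1_{\Z_p}-p^{-1}1_{p^{-1}\Z_p}$, and $Z(y,t)=Z(0,t)$ for $y\in\Z_p$. So \eqref{Zrel} gives
\[
I=(1-p^{-1})(Z_0-\varrho Z),\qquad Z_0=Z(0,t).
\]
In particular $Z_0$ is independent of large $e$. The eigenvalue equation for $t_n$ expresses $Z_0$ as the average of terms $\omega(tt_n)^{-1}\fZ(u(X)tt_n\phi_p)$, where $X\equiv x_y\bmod p$ and $y$ is uniformly distributed modulo $p$. Write $X=h_1x_{y'}h_2^{-1}$ with $h_1,h_2\in\GL_n(\Z_p)$ lower triangular and $y'\equiv y\bmod p$. The term equals $Z$ if $y$ is a unit. Otherwise it equals $Z(0,tt_n)=\varrho^{-1}Z(0,tt_{n+1})=\varrho^{-1}Z_0$. Therefore $(1-p^{-1}\varrho^{-1})Z_0=(1-p^{-1})Z$, and
\[
I=(1-p^{-1})\frac{1-\varrho}{1-p^{-1}\varrho^{-1}}\,Z .
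\]

Finally, perform Step 2 at every prime and apply Theorem \ref{thmA} to $\phi_f=\phi^p\otimes\phi''$. Divide the resulting distribution by $\prod_v\vol(\mathcal{D})$, and translate it by $(\det w_n)_v\in\OO_p^\times$. This gives $\mathscr{L}_p$.
\end{proof}

\appendix
\section{Some representation theory}\label{app}

\subsection{Archimedean test vectors}

Fix $\tau$, and view $\pi_\tau$ as a Harish-Chandra module.

\begin{proposition}\label{archtest}
The vector $\phi_\tau^{[m]}$ is non-zero. Every $M_H$-eigenvector in $\pi_\tau$ with character $\nu^{-m}$ lies in $\CC\phi_\tau^{[m]}+\fp_H^-\pi_\tau$. In particular, every non-zero $(\mathfrak{h},M_H)$-equivariant functional $\pi_\tau\to\nu^{-m}$ is non-zero on $\phi_\tau^{[m]}$.
\end{proposition}
\begin{proof}
Let $\mathrm{Gr}$ be the Grassmannian of $n$-planes in $\CC^s\oplus\CC^n$. Let $\mathcal{E}$ be the irreducible $M$-equivariant bundle on it whose fibre $E$ at $\CC^n$ is the representation of $M_H$ of highest weight \eqref{Ktype}. Let $\mathcal{N}$ be the quotient of $\fp^+\oplus\fp^-$ with fibre $\Hom(P,\CC^r)\oplus\Hom(\CC^r,\CC^{n+s}/P)$ at $P$.

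A discrete series is the module of sections of the $\mathcal{D}$-module direct image of a line bundle on a closed $M$-orbit of the flag variety \cite{HMSW}. Filter it by the order of the normal derivatives. The orbit fibres over $\mathrm{Gr}$, and its normal bundle is the pullback of $\mathcal{N}$. Each irreducible summand of $\Sym\mathcal{N}\otimes\mathcal{E}$ has $\GL_s\times\GL_n$-weight $(a;b)$ with $a_s\geq0\geq b_1$, so it has no higher cohomology by Bott's theorem. Hence
\[
\gr\pi_\tau=H^0(\mathrm{Gr},\Sym\mathcal{N}\otimes\mathcal{E})
\]
as a module over $\Sym(\fp^+\oplus\fp^-)$ and $M$. Restriction to the open cell $\mathcal{U}=M_{s\times n}$ embeds this module in
\[
\mathcal{R}=\OO(\mathcal{U})\otimes\Sym(\fp_H^-)\otimes\Sym(\fn^+)\otimes E .
\]

We claim that the $\nu^{-m}$-eigenspace of $\gr\pi_\tau/\fp_H^-\gr\pi_\tau$ injects into $\mathcal{R}/\fp_H^-\mathcal{R}$. This is clear if $rs=0$, so assume $rs>0$; then $m\geq1$. By the first step of the Bernstein--Gelfand--Gelfand--Lepowsky resolution \cite{Lep}, $\mathcal{R}/\gr\pi_\tau$ embeds in a sum of modules $\OO(\mathcal{U})\otimes E'$, where the $\GL_s$-weight of $E'$ has last entry $b_1-1<0$. So every $\GL_s$-type of $\mathcal{R}/\gr\pi_\tau$ has negative last entry. A $\nu^{-m}$-eigenvector in $\fp_H^-\mathcal{R}$ is the image of one in $\fp_H^-\otimes\mathcal{R}$, and this involves only the $\GL_s$-type $(m,\dots,m,m-1)$ of $\mathcal{R}$. That type lies in $\gr\pi_\tau$, which proves the claim.

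Next, decompose $\OO(\mathcal{U})$ and $\Sym(\fn^+)$ by the Cauchy formula, with summands indexed by partitions $\mu$ and $\mu'$. In the $\nu^{-m}$-eigenspace of $\mathcal{R}/\fp_H^-\mathcal{R}$, the actions of $\GL_s$ and $\GL_r$ force $\mu_i=\lambda_i+r-m$ and $\mu'_i=m-\lambda_{n+1-i}-r$. The dimension of the eigenspace is then the multiplicity of the $\GL_n$-type $(\lambda_i+r-m)_{i\leq n}$ in the tensor product of the type $\mu$ with the dual of the type $\mu'$. This is the Cartan component, so the dimension is one.

Finally, $\jmath(\mathbf{x}\otimes\cdot)$ is injective, because the Cartan product is multiplication of sections on a flag variety. Since $\delta_m\neq0$, the symbol of $\phi_\tau^{[m]}$ has non-zero image in $\mathcal{R}/\fp_H^-\mathcal{R}=\Sym(\fn^+)\otimes H^0(\mathcal{U},\mathcal{E})$. It therefore spans the $\nu^{-m}$-eigenspace of $\gr\pi_\tau/\fp_H^-\gr\pi_\tau$. The proposition follows by induction on the filtration degree.
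\end{proof}

\begin{thebibliography}{HMSW87}
\bibitem[AV75]{AV} Y. Amice and J. V\'elu, \emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke}, Ast\'erisque 24--25 (1975).
\bibitem[AG94]{AG} A. Ash and D. Ginzburg, \emph{$p$-adic $L$-functions for $\GL(2n)$}, Invent. Math. 116 (1994).
\bibitem[BZ76]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[BDP13]{BDP} M. Bertolini, H. Darmon and K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).
\bibitem[BHR94]{BHR} D. Blasius, M. Harris and D. Ramakrishnan, \emph{Coherent cohomology, limits of discrete series, and Galois conjugation}, Duke Math. J. 73 (1994).
\bibitem[Bra11]{Bra} M. Brako\v{c}evi\'c, \emph{Anticyclotomic $p$-adic $L$-function of central critical Rankin--Selberg $L$-value}, Int. Math. Res. Not. (2011).
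\bibitem[CH18]{CH} F. Castella and M.-L. Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018).
\bibitem[CZ26]{CZ} M. Corato-Zanarella, \emph{First explicit reciprocity law for unitary Friedberg--Jacquet periods}, arXiv:2602.09831.
\bibitem[DJR20]{DJR} M. Dimitrov, F. Januszewski and A. Raghuram, \emph{$L$-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists}, Compos. Math. 156 (2020).
\bibitem[FP23]{FP} N. Fakhruddin and V. Pilloni, \emph{Hecke operators and the coherent cohomology of Shimura varieties}, J. Inst. Math. Jussieu 22 (2023).
\bibitem[Gra21]{Gra21} A. Graham, \emph{On the $p$-adic interpolation of unitary Friedberg--Jacquet periods}, arXiv:2110.05426.
\bibitem[Gra24]{Gra24} A. Graham, \emph{Unitary Friedberg--Jacquet periods and anticyclotomic $p$-adic $L$-functions}, arXiv:2403.05960.
\bibitem[GHH26]{GHH} A. Graham, P. van Hoften and S. Howe, \emph{$p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa varieties}, arXiv:2607.07427.
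\bibitem[Har90]{Har} M. Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. 32 (1990).
\bibitem[HZ01]{HZ} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties, III}, M\'em. Soc. Math. Fr. 85 (2001).
\bibitem[HMSW87]{HMSW} H. Hecht, D. Mili\v{c}i\'c, W. Schmid and J. A. Wolf, \emph{Localization and standard modules for real semisimple Lie groups I}, Invent. Math. 90 (1987).
\bibitem[How20]{How} S. Howe, \emph{A unipotent circle action on $p$-adic modular forms}, Trans. Amer. Math. Soc. Ser. B 7 (2020).
\bibitem[Kat81]{Kat} N. Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.
\bibitem[Lan13]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.
\bibitem[LS14]{LS} K.-W. Lan and B. Stroh, \emph{Relative cohomology of cuspidal forms on PEL-type Shimura varieties}, Algebra Number Theory 8 (2014).
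\bibitem[Lep77]{Lep} J. Lepowsky, \emph{A generalization of the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977).
\bibitem[LXZ25]{LXZ} S. Leslie, J. Xiao and W. Zhang, \emph{Unitary Friedberg--Jacquet periods and their twists}, arXiv:2503.09500 and arXiv:2503.09664.
\bibitem[LPSZ21]{LPSZ} D. Loeffler, V. Pilloni, C. Skinner and S. L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}_4$}, Duke Math. J. 170 (2021).
\bibitem[Pan94]{Pan} A. A. Panchishkin, \emph{Motives over totally real fields and $p$-adic $L$-functions}, Ann. Inst. Fourier 44 (1994).
\bibitem[Vis76]{Vis} M. M. Vishik, \emph{Non-archimedean measures connected with Dirichlet series}, Math. USSR Sb. 28 (1976).
\bibitem[Wed99]{Wed} T. Wedhorn, \emph{Ordinariness in good reductions of Shimura varieties of PEL-type}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem[Wei66]{Wei} A. Weil, \emph{Fonction z\^eta et distributions}, S\'eminaire Bourbaki, expos\'e 312 (1966).
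\end{thebibliography}
\end{document}
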